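\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\def\O{{\mathcal O}}
\def\Ob{\overline{\mathcal O}}
\def\FS{{\mathcal{FS}}}
\def\R{{\mathbb R}}
\def\T{{\mathcal T}}
\def\NN{{\mathcal N}}
\def\e{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Ell}{Ell}

\title[Contractibility of level sets]{Displacements of automorphisms of free groups:
contractibility of level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An outer automorphism of a free group, or of a free product, has a Lipschitz displacement
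function on Outer space and on its simplicial bordification. Francaviglia and Martino showed
that the points of Outer space displaced by at most a given amount, larger than the infimum,
form a connected set, and that so do the points of the bordification displaced by exactly the
infimum.

We prove that these sets are contractible, for every automorphism. In the bordification we
prove that every non-empty sub-level set is contractible, including those below the infimum.

As an application, the set of train track points of an irreducible automorphism is
contractible. For free groups we also obtain classifying spaces for proper actions of
centralisers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F_n$ be a free group of rank $n\geq2$. The group $\Out(F_n)$ acts on the Culler--Vogtmann
space $CV_n$ and on its simplicial bordification, the free splitting complex $\FS_n$. The
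\emph{displacement} of a point $X$ under $[\phi]\in\Out(F_n)$ is the largest factor
$\lambda_\phi(X)$ by which $\phi$ stretches translation lengths in $X$. Its infimum over $CV_n$
is denoted by $\lambda(\phi)$. Following \cite{FMII}, a \emph{level set} is a set on which
$\lambda_\phi$ is at most a given constant. Our main theorem holds for all the deformation
spaces considered in \cite{FMII}, those of finite families of free products, but we describe it
here for free groups.

Los \cite{Los} proved that the train track points of an irreducible automorphism form a
connected set. Francaviglia and Martino \cite[Theorem~5.3]{FMII} extended this to all
automorphisms: the sets $\{\lambda_\phi\leq\lambda(\phi)+\e\}\subseteq CV_n$ and
$\{\lambda_\phi=\lambda(\phi)\}\subseteq\FS_n$ are connected. With Syrigos they went on to show
that the minimally displaced set of an irreducible automorphism of exponential growth is
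locally finite, co-compact and quasi-isometric to a line \cite{FMS1,FMS2}. These results leave
open the higher homotopy groups of the level sets, starting with the fundamental group. We show
that they all vanish. The next two statements are special cases of Theorem~\ref{main}.

\begin{thm*}[Contractibility of level sets]
Let $[\phi]\in\Out(F_n)$ and $\e>0$. Then both
$$\{X\in CV_n:\lambda_\phi(X)\leq\lambda(\phi)+\e\}\qquad\text{and}\qquad
\{X\in\FS_n:\lambda_\phi(X)=\lambda(\phi)\}$$
are contractible.
\end{thm*}

A reducible automorphism may displace some points of $\FS_n$ by less than $\lambda(\phi)$. Those
levels are outside the range of \cite[Theorem~5.3]{FMII}, and we treat them too.

\begin{thm*}
For every $[\phi]\in\Out(F_n)$ and $L\in\R$, the set $\{X\in\FS_n:\lambda_\phi(X)\leq L\}$ is
empty or contractible.
\end{thm*}

For an irreducible automorphism all points of finite displacement lie in $CV_n$, and the
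minimally displaced ones are those supporting a train track map \cite{FM15}. (As in
\cite{FM15}, such a map need not send vertices to vertices.)

\begin{cor*}
If $[\phi]\in\Out(F_n)$ is irreducible, then its set of train track points in $CV_n$ is
contractible.
\end{cor*}

Vogtmann asked whether the set of train tracks of an irreducible automorphism is contractible;
see the introduction of \cite{MP}. Handel and Mosher \cite{HM} answered a version of this
question. For a nongeometric fully irreducible $\phi$, they showed that the axis bundle, which
is the closure of the set of train tracks of \emph{all positive powers} of $\phi$, is properly
homotopy equivalent to a line. Pfaff and Tsang \cite{PT} later gave it a cell structure. The
corollary concerns $\phi$ itself, and assumes only irreducibility.

For $\phi=\mathrm{id}$ our theorems reduce to the contractibility of $CV_n$ and $\FS_n$, due to
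Culler--Vogtmann \cite{CV} and Hatcher \cite{Hat}. Krsti\'c--Vogtmann \cite{KV} and White
\cite{Whi} proved that finite subgroups have contractible fixed sets in $CV_n$.
Theorem~\ref{equiv} extends this to level sets, which therefore classify proper actions of the
centraliser of $[\phi]$. We make no claim of co-compactness; centralisers have been shown to be
of type VF, by other methods, in \cite{AGHW}.

\begin{rem*}
For reducible $\phi$, the set $\{\lambda_\phi=\lambda(\phi)\}$ may miss $CV_n$. As in
\cite{FMII}, our statement at this level is about the bordification, and not about the part of
the set lying in $CV_n$.
\end{rem*}

The proof in \cite{FMII} removes the peaks of a path one at a time. We need to lower a whole
disc at once. Order trees by their length functions, so that $\lambda_\phi(X)\leq L$ reads
$L^{-1}\phi X\leq X$. Any tree between $L^{-1}\phi X$ and $X$ is again displaced by at most $L$.
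This is the familiar fact that folding along an optimal map does not increase displacement
\cite{FM15,FMI}. We move $X$ part of the way towards $L^{-1}\phi X$, using Skora's deformation
in the form given by Guirardel and Levitt \cite{GL}, and then repeat. The scheme is modelled on
Krasnosel'skii's averaged iteration \cite{Kra}.

The main point is Theorem~\ref{descent}. If the step sizes run through the scales of all the
edges of $X$, from longest to shortest, then the displacement drops by a definite factor, even
when $X$ is arbitrarily close to a face at infinity. Together with the well-ordering of the
displacement spectrum \cite{FMI}, this allows us to push discs down to any level above
$\lambda(\phi)$. The argument can be run inside the star of a simplex, and that local version
gives the results on the bordification. The connectivity theorem of \cite{FMII} is not used.

\section{Preliminaries and notation}

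\subsection{Trees and simplices}
As in \cite{FMII}, $\Gamma=\sqcup\Gamma_i$ is a finite union of finite graphs of groups with
trivial edge groups. Each $\pi_1(\Gamma_i)$ is a free product $G=G_1*\dots*G_p*F_n$, where the
$G_j$ are the non-trivial vertex groups. No assumption is made on the $G_j$.

Consider minimal metric simplicial $G$-trees, with trivial edge stabilisers and no inversions,
in which every $G_j$ fixes a point. They are taken up to equivariant isometry, and a single
point is allowed. Vertices of valence two with trivial stabiliser are erased, except that one
orbit is kept when $\mathbb Z$ acts freely on a line. A \emph{tree for $\Gamma$}, or just a
\emph{tree}, is a choice of one such tree for each component of $\Gamma$. An \emph{element} is
an element of $\sqcup_i\pi_1(\Gamma_i)$, and maps are taken componentwise. We write $0$ for the
tree whose components are all points.

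The bordification $\Ob=\overline{\O(\Gamma)}$ is the set of non-zero trees, and we assume it is
not empty. The outer space $\O=\O(\Gamma)$ consists of the trees whose non-trivial vertex
stabilisers are exactly the conjugates of the $G_j$. Every tree is a collapse of a tree in $\O$.
The number of edge orbits of a tree is bounded by a constant $m=m(\Gamma)$, and $\vol(X)$ is the
sum of their lengths.

Varying the edge lengths of $X$ in $(0,\infty)$ gives its \emph{simplex} $\Delta_X$, an open
cone. Allowing length zero gives the closed cone $\overline{\Delta_X}$, which for us contains
the faces at infinity and $0$. We write $\Delta\leq\Delta'$ if
$\Delta\subseteq\overline{\Delta'}$. Trees in a common closed cone can be added. The \emph{open
star} of $B$ is $\{X:\Delta_B\leq\Delta_X\}$. A \emph{finite complex} is a finite union of cones
$\overline\Delta$ with $\Delta\subseteq\O$. We use the simplicial (weak) topology, so $\O$ and
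open stars are open, and every compact set lies in a finite complex.

Let $\ell_X(g)$ be the translation length of $g$ in $X$, and let $\Ell(X)=\{g:\ell_X(g)=0\}$.
Fix $S\in\O$ and put $|g|=\ell_S(g)$. Let $c_\Delta(g)$ be the length of $g$ in the tree of
$\Delta$ whose edges have length one. We use three standard facts.
\begin{enumerate}[(F1)]
\item The function $\ell_X$ determines $X$ \cite{CM}, and it is linear in $X$ on each
$\overline\Delta$. By compactness of the volume-one slice, a sequence in a finite complex
converges to a point $X$ of it if and only if the length functions converge pointwise to
$\ell_X$.
\item A tree in $\O$ has an equivariant Lipschitz map to every tree. So for each simplex
$\Delta\subseteq\O$ there is $C$ with $C^{-1}|g|\leq c_\Delta(g)\leq C|g|$ for all $g$. In
particular $\ell_X(g)\leq C\vol(X)|g|$ on $\overline\Delta$.
\item Chains of free factor systems, that is, of sets $\Ell(X)$ under strict inclusion, have
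bounded length.
\end{enumerate}
For $\Delta\subseteq\O$, we call $g$ \emph{$\Delta$-short} if $0<c_\Delta(g)\leq2m$. By (F2),
$|g|$ is bounded on $\Delta$-short elements.

\subsection{Displacement}
Write $Y\leq X$ if $\ell_Y\leq\ell_X$, and put $\Lambda(X,Y)=\inf\{L>0:Y\leq LX\}$, with
$\inf\emptyset=\infty$. An automorphism $\phi\in\Aut(\Gamma)$ permutes the groups
$\pi_1(\Gamma_i)$ by isomorphisms that respect the conjugacy classes of vertex groups. It acts
on trees by $\ell_{\phi X}(g)=\ell_X(\phi g)$, and the action depends only on the class
$[\phi]\in\Out(\Gamma)$. We fix $\phi$ throughout and set
$$\lambda(X)=\lambda_\phi(X)=\Lambda(X,\phi X),\qquad
\lambda(\Delta)=\inf_{X\in\Delta}\lambda(X),\qquad
\lambda(\phi)=\inf_{X\in\O}\lambda(X).$$
If $\lambda(X)<\infty$ then $\phi(\Ell(X))\subseteq\Ell(X)$, and equality holds by (F3). These
conventions agree with \cite[Section~3.4]{FMII}. We also use the growth rate
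$$\mu=\limsup_{r\to\infty}\Lambda(S,\phi^rS)^{1/r}.$$
It does not depend on $S\in\O$, by (F2). It is at most $\lambda(S)$, so $\mu\leq\lambda(\phi)$.

\section{Results needed from the literature}

\begin{thm}[{\cite[Theorems~3.7 and~3.15]{FMI}}]\label{cand}
Let $X,Y\in\O$. Then $\Lambda(X,Y)=\ell_Y(g)/\ell_X(g)$ for some $\Delta_X$-short element $g$,
and there is an equivariant $\Lambda(X,Y)$-Lipschitz map $X\to Y$.
\end{thm}

(The candidates of \cite{FMI} cross each edge at most twice, so they are short.)

\begin{thm}[{\cite[Theorem~7.2]{FMI}}]\label{well}
The set of values $\lambda(\Delta)$, for $\Delta$ a simplex of $\O$, is a well-ordered subset of
$\R$.
\end{thm}

A map $f:X\to Y$ of $\R$-trees is a \emph{morphism} if every segment is a finite union of
segments on which $f$ is isometric. For $s\geq0$, call a segment $[x,x']$ an \emph{$s$-loop} if
$f(x)=f(x')$ and $f([x,x'])$ lies in the closed $s$-ball about $f(x)$.

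\begin{thm}[Skora's deformation, {\cite[Lemmas~3.1--3.3 and Proposition~3.4]{GL}}]\label{skora}
Let $f:X\to Y$ be a surjective equivariant morphism between $\R$-trees with isometric actions of
a group $G$, and let $s\geq0$. Identify the two ends of every $s$-loop, and give the quotient
$X_s$ the largest metric for which the projection $q$ is $1$-Lipschitz. Then:
\begin{enumerate}
\item $X_s$ is an $\R$-tree, and $f=h\circ q$ for equivariant morphisms $q$ and $h:X_s\to Y$;
\item $d(x,x')-d(q(x),q(x'))$ is the largest total length of a finite family of $s$-loops in
$[x,x']$ with disjoint interiors;
\item $X_s$, and hence each translation length in it, depends continuously on $(f,s)$ for the
equivariant Gromov--Hausdorff topology.
\end{enumerate}
\end{thm}

Topological terms applied to a poset refer to its order complex.

\begin{thm}[{\cite[Proposition~1.6]{Qui}}]\label{quillen}
An order-preserving map of posets $\pi:P\to P'$ is a homotopy equivalence if
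$\{p\in P:\pi(p)\geq p'\}$ is contractible for every $p'\in P'$.
\end{thm}

\section{Statement of the contractibility theorem and linear structure of level sets}

\begin{thm}[Level sets are contractible]\label{main}
Let $[\phi]\in\Out(\Gamma)$.
\begin{enumerate}
\item For every $L>\lambda(\phi)$, the sets $\{X\in\O:\lambda_\phi(X)\leq L\}$ and
$\{X\in\O:\lambda_\phi(X)<L\}$ are contractible.
\item The set $\{X\in\Ob:\lambda_\phi(X)=\lambda(\phi)\}$ is contractible.
\item For every $L\in\R$, the set $\{X\in\Ob:\lambda_\phi(X)\leq L\}$ is empty or contractible.
\end{enumerate}
\end{thm}

Each of these sets is the product of its volume-one slice with $(0,\infty)$, so we may normalise
volumes whenever convenient. We start by describing level sets inside one closed cone.

\begin{lem}\label{test}
Let $\Delta,\Delta'$ be simplices of $\O$. There is a finite set $\T(\Delta,\Delta')$ of
$\Delta$-short elements such that, for $X\in\overline\Delta$ and $Y\in\overline{\Delta'}$, we
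have $Y\leq X$ if and only if $\ell_Y(g)\leq\ell_X(g)$ for all $g\in\T(\Delta,\Delta')$.
\end{lem}
\begin{proof}
Both $c_\Delta$ and $c_{\Delta'}$ are bounded on $\Delta$-short elements. So these elements give
only finitely many pairs of linear forms $X\mapsto\ell_X(g)$, $Y\mapsto\ell_Y(g)$. Choose one
element for each pair. Theorem~\ref{cand} gives the claim when $X\in\Delta$ and $Y\in\Delta'$.
In general, pick $W\in\Delta$ and $W'\in\Delta'$ with $W'\leq W$, apply that case to $X+tW$ and
$Y+tW'$, and let $t\to0$.
\end{proof}

Write $\T_\Delta=\T(\Delta,\phi\Delta)$. For $0\neq X\in\overline\Delta$ and $L>0$ we get
\begin{equation}\label{lin}
\lambda(X)\leq L\quad\Longleftrightarrow\quad
\ell_X(\phi g)\leq L\,\ell_X(g)\ \text{ for all }g\in\T_\Delta.
\end{equation}
Also, $\lambda(X)<L$ if and only if these inequalities hold and are strict whenever
$\ell_X(g)>0$. It follows that $\lambda$ is continuous on $\O$. For $X,Y$ in a common closed
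cone, it also follows that
\begin{equation}\label{sum}
\phi X\leq LX,\quad Y\in\O,\quad\lambda(Y)<L\quad\Longrightarrow\quad\lambda(X+Y)<L.
\end{equation}

\begin{lem}[Uniform growth]\label{growth}
Let $K$ be a finite complex and let $\mu<a\leq b$. There are an integer $r\geq1$ and a number
$c>0$ such that every $X\in K$ with $\phi X\leq bX$ satisfies
$$\phi^rX\leq\tfrac12a^rX\qquad\text{and}\qquad cX\leq\phi X.$$
\end{lem}
\begin{proof}
By \eqref{lin}, the trees in question form a finite union of polyhedral cones. Both conclusions
are preserved by non-negative linear combinations. So it is enough to show that each of the
finitely many generators $X$ satisfies them for all large $r$ and all small $c$. Say
$X\in\overline\Delta$ with $\Delta\subseteq\O$.

Choose $\mu<\nu<a$ and let $g$ be $\Delta$-short. If $\ell_X(g)=0$ then $\ell_X(\phi^rg)=0$.
Otherwise $\ell_X(g)$ is at least the length of the shortest edge of $X$, while
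$$\ell_X(\phi^rg)\leq\Lambda(S,X)\,\Lambda(S,\phi^rS)\,|g|\leq C\nu^r$$
with $C$ independent of $g$ and $r$. The first inequality follows from Lemma~\ref{test}. The
second need only be checked on the finite set $\T(\phi\Delta,\Delta)$, where it holds for small
$c$ because $\Ell(\phi X)=\Ell(X)$.
\end{proof}

\section{Uniform descent}

We need a way of moving from a tree towards a smaller one that is continuous, has controlled
speed, and meets only finitely many simplices. The construction is technical and does not
involve $\phi$, so it is given in the appendix.

\begin{thm}[Controlled folding]\label{fold}
For every finite complex $K$ there are a finite complex $K'\supseteq K$, a constant $C$, and a
continuous map $(X,Y,s)\mapsto Z=Z(X,Y,s)\in K'\cap\O$, defined for $Y\leq X$ in $K\cap\O$ and
$s\geq0$, such that $Y\leq Z\leq X$ and, for every element $g$,
\begin{equation}\label{speed}
\min\{2s,\ \ell_X(g)-\ell_Y(g)\}\ \leq\ \ell_X(g)-\ell_Z(g)\ \leq\ Cs|g|.
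\end{equation}
\end{thm}

In particular $Z(X,Y,0)=X$. If $s/\vol(X)$ exceeds a constant depending only on $K$, then
\eqref{speed} gives $\ell_Z(g)=\ell_Y(g)$ for all $\Delta_Y$-short $g$, so $Z=Y$ by
Lemma~\ref{test}.

In the next statement it is essential that $K^*$ does not depend on $\theta$, and that $\delta$
does not depend on $X$.

\begin{thm}[Uniform descent]\label{descent}
Let $K$ be a finite complex, let $\mu<a\leq b$, and put
$$\mathcal D=\{(X,L)\in(K\cap\O)\times[a,b]:\lambda(X)\leq L\}.$$
There is a finite complex $K^*\supseteq K$ with the following property. For every $\theta>0$
there are $\delta>0$ and a homotopy $\Psi_t:\mathcal D\to K^*\cap\O$, $t\in[0,1]$, such that:
\begin{enumerate}[(i)]
\item $\Psi_0(X,L)=X$, and $\lambda(\Psi_t(X,L))\leq L$ for all $t$;
\item $|\ell_{\Psi_t(X,L)}(g)-\ell_X(g)|\leq\theta\vol(X)|g|$ for all $t$ and $g$;
\item $\lambda(\Psi_1(X,L))\leq(1-\delta)L$.
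\end{enumerate}
\end{thm}
\begin{proof}
\emph{The construction.} Put $K_0=K$. Inductively, let $K_{k+1}$, $C_k$ and $Z_k$ be given by
Theorem~\ref{fold} applied to $K_k\cup\phi K_k$. Define integers $0=k_0<k_1<\dots<k_m=N$ by
$k_j=k_{j-1}+r_j$, where $r_j$ is the integer of Lemma~\ref{growth} for $K_{k_{j-1}}$, $a$ and
$b$. Set $K^*=K_N$. All these choices depend only on $K$, $a$ and $b$.

Let $\eta\in(0,\frac12]$ be a parameter, to be fixed below. Given $(X,L)\in\mathcal D$, list the
lengths of the edge orbits of $X$, padded with zeros, as $\sigma_1\geq\dots\geq\sigma_m\geq0$.
They are continuous functions of $X$. Define
$$s_k=\eta^{k+1}\sigma_j\ \text{ for }k_{j-1}\leq k<k_j,\qquad X_0=X,\qquad
X_{k+1}=Z_k(X_k,L^{-1}\phi X_k,s_k).$$
If $L^{-1}\phi X_k\leq Z\leq X_k$, then $\phi Z\leq\phi X_k\leq LZ$. So by induction all the
$X_k$ are defined and satisfy $\lambda(X_k)\leq L$. Let $\Psi$ be the concatenation of the $N$
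paths $t\mapsto Z_k(X_k,L^{-1}\phi X_k,ts_k)$. It is continuous, and the same observation gives
(i). By \eqref{speed}, the length of $g$ changes along $\Psi$ by at most
$\sum_kC_ks_k|g|\leq2\eta(\max_kC_k)\vol(X)|g|$. This gives (ii) for small $\eta$.

From $L^{-1}\phi X_k\leq X_{k+1}\leq X_k$ we get $L^{-k}\phi^kX\leq X_k\leq X$. If $c$ is the
constant of Lemma~\ref{growth} for $K$, it follows that
\begin{equation}\label{compare}
(c/b)^kX\leq X_k\leq X.
\end{equation}

\emph{Defects.} To prove (iii), take a $\Delta_{X_N}$-short element $g$ with
$\lambda(X_N)=\ell_{X_N}(\phi g)/\ell_{X_N}(g)$. Since $X_N\in K^*$, the numbers $|\phi^ig|$ for
$0\leq i\leq N$ are bounded in terms of $K,a,b$. Choose $j$ so that $\sigma=\sigma_j$ is the
length of the longest edge on the axis of $g$ in $X$. Put
$$u_k(i)=L^{-i}\ell_{X_k}(\phi^ig),\qquad D_k(i)=u_k(i)-u_k(i+1),\qquad
\beta_k(i)=u_k(i)-u_{k+1}(i).$$
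The defect $D_k(i)\geq0$ measures how far $\phi^ig$ is from being stretched by $L$ in $X_k$. We
want a lower bound for $D_N(0)$. By definition,
\begin{equation}\label{transport}
D_{k+1}(i)=D_k(i)-\beta_k(i)+\beta_k(i+1).
\end{equation}
Thus step $k$ moves an amount $\beta_k(i)$ of defect from position $i$ to position $i-1$.

There is $A\geq1$, depending only on $K,a,b$ and not on $\eta$, such that:
\begin{enumerate}[(a)]
\item $\sigma\leq\ell_X(g)\leq A\sigma$;
\item $\min\{s_k/A,D_k(i)\}\leq\beta_k(i)\leq\min\{As_k,D_k(i)\}$ for $0\leq k<N$ and
$0\leq i\leq N$;
\item for $\kappa=k_{j-1}$, there is $0\leq i_0<r_j$ with $D_\kappa(i_0)\geq\sigma/A$.
\end{enumerate}
Indeed, (a) holds because $c_{\Delta_X}(g)$ is bounded. Item (b) is Theorem~\ref{fold} applied
to $\phi^ig$, multiplied by $L^{-i}$. For (c), the choice of $r_j$ and \eqref{compare} give
$$\sum_{i=0}^{r_j-1}D_\kappa(i)=u_\kappa(0)-u_\kappa(r_j)\geq\tfrac12u_\kappa(0)
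\geq\tfrac12(c/b)^\kappa\sigma.$$
By \eqref{transport} and (b), for $0\leq k<N$ and $1\leq i\leq N$,
\begin{equation}\label{two}
D_{k+1}(i-1)\geq\min\{s_k/A,D_k(i)\},\qquad D_{k+1}(0)\geq D_k(0)-As_k.
\end{equation}

\emph{The estimate.} For $\kappa\leq k<\kappa+i_0$ we have $s_k=\eta^{k+1}\sigma$. So (c) and the
first inequality of \eqref{two} give, by induction on $l$,
$$D_{\kappa+l}(i_0-l)\geq\eta^{\kappa+l}\sigma/A\qquad(0\leq l\leq i_0).$$
Put $h=\kappa+i_0$, so that $D_h(0)\geq\eta^h\sigma/A$. For $k\geq h$ we have
$s_k\leq\eta^{k+1}\sigma$, because the edge lengths are used in decreasing order. If
$\eta\leq1/(4A^2)$, the second inequality of \eqref{two} now gives
$$D_N(0)\geq\eta^h\sigma\Big(\frac1A-2A\eta\Big)\geq\frac{\eta^N\sigma}{2A}.$$
Finally $u_N(0)\leq\ell_X(g)\leq A\sigma$, so
$$\frac{\lambda(X_N)}{L}=1-\frac{D_N(0)}{u_N(0)}\leq1-\frac{\eta^N}{2A^2}.$$
Fix $\eta\leq1/(4A^2)$ small enough for (ii), and take $\delta=\eta^N/(2A^2)$.
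\end{proof}

The following equality is known for free products (see \cite{Col}). We need it for general
$\Gamma$.

\begin{cor}\label{rate}
$\mu=\lambda(\phi)$.
\end{cor}
\begin{proof}
By Theorem~\ref{well}, some simplex $\Delta$ of $\O$ has $\lambda(\Delta)=\lambda(\phi)$. If
$\mu<\lambda(\phi)$, apply Theorem~\ref{descent} with $K=\overline\Delta$, $a=\lambda(\phi)$ and
$b=a+1$. For $X\in\Delta$ with $\lambda(X)$ close enough to $a$, the point
$\Psi_1(X,\lambda(X))\in\O$ is displaced by less than $\lambda(\phi)$. This is impossible.
\end{proof}

\section{Filling spheres in stars}\label{stars}

For a tree $B$, let $U_B$ be the intersection of $\O$ with the open star of $B$. We allow
$B=0$, in which case $U_B=\O$. If $X\in U_B$, then $B+X$ is defined and lies in $\Delta_X$. Put
$$U_B(L)=\{X\in U_B:\lambda(X)<L\}.$$

\begin{lem}\label{star}
$U_B$ is weakly contractible.
\end{lem}
\begin{proof}
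It is not empty, since $B$ is a collapse of a tree in $\O$. Let $\gamma:\mathbb S^d\to U_B$ be
continuous. Choose $W\in U_B$, scaled so that $\gamma(p)\leq W$ for all $p$. Apply
Theorem~\ref{fold} to a finite complex $K$ containing $W$ and the image of $\gamma$. For
$\tau>0$, the map $\gamma$ is linearly homotopic in $U_B$ to $B+\tau\gamma$. The maps
$$p\mapsto Z(B+\tau W,\ B+\tau\gamma(p),\ s)$$
are constant for $s=0$ and equal to $B+\tau\gamma$ for large $s$. Their values $Z$ lie in
$K'\cap\O$ and satisfy $B\leq Z\leq B+\tau W$. As $K'$ does not depend on $\tau$, (F1) shows that
for small $\tau$ all these values lie in the open star of $B$.
\end{proof}

\begin{thm}\label{local}
If $L>\lambda(\phi)$ and $\phi B\leq LB$, then $U_B(L)$ is weakly contractible.
\end{thm}
\begin{proof}
Let $\gamma:\mathbb S^d\to U_B(L)$ be continuous. We allow $d=-1$, with $\mathbb S^{-1}$ empty,
so that the argument also proves that $U_B(L)$ is not empty. Say that $\gamma$ \emph{fills below}
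$M$ if it extends to a map $\mathbb D^{d+1}\to U_B(M)$. By Lemma~\ref{star} and compactness,
this holds for some $M\geq L$. Let $M_0$ be the infimum of all such $M\geq L$. We shall show that
$\gamma$ fills below $M_0$. Since the displacement attains a maximum on the filling, this forces
$M_0=L$ and proves the theorem.

\emph{Almost optimal fillings in a fixed finite complex.} By Theorem~\ref{well}, there is
$M_1>M_0$ such that no simplex $\Delta$ of $\O$ has $\lambda(\Delta)\in(M_0,M_1)$. Let $F$ be a
filling below $M_1$, and let $\Delta_1,\dots,\Delta_k$ be the simplices that it meets. Then
$\lambda(\Delta_i)\leq M_0$ and $\Delta_B\leq\Delta_i$ for all $i$. Put
$K=\bigcup_i\overline{\Delta_i}$. The disc is covered by the open sets
$$V_0=\{p:\lambda(F(p))<L\},\qquad
V_i=\{p\notin\mathbb S^d:\Delta_i\leq\Delta_{F(p)}\}\quad(1\leq i\leq k).$$
Let $\psi_0,\dots,\psi_k$ be a subordinate partition of unity. Given $\e\in(0,1)$, choose
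$X_i\in\Delta_i$ of volume one with $\lambda(X_i)<M_0+\e$, and set
$$F_\e(p)=B+\psi_0(p)F(p)+\sum_{i=1}^k\psi_i(p)X_i.$$
All the summands lie in $\overline{\Delta_{F(p)}}$, and at least one lies in $\O$. By
\eqref{sum}, $F_\e$ is a continuous map to $K\cap U_B(M_0+\e)$. On the sphere it equals
$B+\gamma$, which is linearly homotopic to $\gamma$ in $U_B(L)$, again by \eqref{sum}. Moreover,
for some $v$ independent of $\e$, the image of $F_\e$ lies in
$$\Omega=\{B+X:X\in K,\ \vol(X)\leq v\}.$$
This is a compact subset of the open star of $B$.

\emph{Pushing down.} Apply Theorem~\ref{descent} to $K$, with $\lambda(\phi)<a<L$ and
$b=M_0+1$. By (F1) and compactness of $\Omega$, there is $\theta>0$ with the following property:
if $X\in\Omega$, $X'\in K^*$ and $|\ell_{X'}(g)-\ell_X(g)|\leq\theta\vol(X)|g|$ for all $g$, then
$X'$ is in the open star of $B$. Take $\delta$ and $\Psi$ for this $\theta$. Only now choose
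$\e$, so small that $(1-\delta)(M_0+\e)<M_0$. The homotopy
$$p\mapsto\Psi_t\big(F_\e(p),\ \max\{a,\lambda(F_\e(p))\}\big)$$
starts at $F_\e$ and takes values in $U_B$, by (ii). It keeps the sphere in $U_B(L)$, by (i). It
ends with the whole disc in $U_B(M_0)$, by (iii). Hence $\gamma$ fills below $M_0$.
\end{proof}

\section{End of the proof of Theorem~\ref{main}: passing to the bordification}\label{end}

\subsection{Cells}
Fix $L>0$ and let $Q=\{X\in\Ob:\vol(X)=1,\ \lambda(X)\leq L\}$. For a simplex $\Delta$ of $\O$,
the set $Q_\Delta=Q\cap\overline\Delta$ is a compact convex polytope, possibly empty, by
\eqref{lin}. Any two of these meet in a common face, so $Q$ is a polytopal complex. By a
\emph{cell} we mean the relative interior of a non-empty face of some $Q_\Delta$.

A linear form that is non-negative on a polytope is either positive on its relative interior or
identically zero. This applies to edge lengths and to the forms $L\ell_X(g)-\ell_X(\phi g)$. So
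each cell lies in a single simplex, and either $\lambda<L$ on the whole cell or $\lambda=L$ on
the whole cell. For the same reason,
\begin{equation}\label{relint}
\lambda(\Delta)<L\quad\Longrightarrow\quad
\emptyset\neq\operatorname{relint}Q_\Delta\subseteq\{X\in\Delta:\lambda(X)<L\}.
\end{equation}
If $\lambda(\Delta)=L$, then $Q_\Delta$ is still non-empty, by \eqref{lin} and compactness.

For a set $P$ of simplices of $\O$, ordered by $\leq$, and a tree $B$, write
$P^B=\{\Delta\in P:\Delta_B\leq\Delta\}$. Thus $P^0=P$.

\begin{lem}\label{cells}
Let $\NN\subseteq Q$ be a union of cells, and let $P$ be a set of simplices of $\O$. Suppose that
$\emptyset\neq\operatorname{relint}Q_\Delta\subseteq\NN$ for every $\Delta\in P$, and that $P^X$
is contractible for every $X\in\NN$. Then $\NN$ is homotopy equivalent to $P$.
\end{lem}
\begin{proof}
In the barycentric subdivision of $Q$, a point of $\NN$ is a positive combination of the
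barycentres of a chain of cells, and it lies in the largest of these cells. Decrease linearly to
zero the weights of the cells not contained in $\NN$, and renormalise. This is a deformation
retraction of $\NN$ onto the order complex of its poset of cells.

The map $\pi(\Delta)=\operatorname{relint}Q_\Delta$ from $P$ to that poset preserves order. For
a cell $c$ and a point $X\in c$, we have $\pi(\Delta)\geq c$ if and only if
$\Delta\geq\Delta_X$. Now apply Theorem~\ref{quillen}.
\end{proof}

Let $P_{<L}$ and $P_{\leq L}$ be the sets of simplices of $\O$ with $\lambda(\Delta)<L$ and
$\lambda(\Delta)\leq L$ respectively.

\begin{lem}\label{posets}
Let $B$ be a tree, possibly $0$, with $\phi B\leq LB$. Then $P_{<L}^B$ is contractible if
$L>\lambda(\phi)$, and $P_{\leq L}^B$ is contractible if $L\geq\lambda(\phi)$.
\end{lem}
\begin{proof}
Take $\NN=Q\cap U_B(L)$ and $P=P_{<L}^B$. Lemma~\ref{cells} applies, by \eqref{relint} and
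because $\Delta_X$ is the least element of $P^X$ for $X\in\NN$. So the first claim follows from
Theorem~\ref{local} and Whitehead's theorem. The second follows from the first, since
Theorem~\ref{well} gives $L'>L$ with $P_{\leq L}=P_{<L'}$.
\end{proof}

\subsection{Levels at or above $\lambda(\phi)$}

\begin{proof}[Proof of Theorem~\ref{main}(1), and of (3) for $L\geq\lambda(\phi)$]
For (1), take $P=P_{<L}$, and let $\NN$ be either $Q\cap\O$ or its subset where $\lambda<L$. For
(3), take $P=P_{\leq L}$ and $\NN=Q$. In each case $P$ and all the posets $P^X$, $X\in\NN$, are
contractible by Lemma~\ref{posets}. So $\NN$ is contractible by Lemma~\ref{cells}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Take $L=\lambda(\phi)$, $P=P_{\leq L}$ and $\NN=\{X\in Q:\lambda(X)=L\}$. By
Lemmas~\ref{cells} and~\ref{posets}, we only have to show that $\lambda(X)=L$ whenever
$\Delta\in P$ and $X\in\operatorname{relint}Q_\Delta$. (Compare \cite[Corollary~5.17]{FMI}.)

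Suppose that $\lambda(X)<L$. Then $X\notin\O$, so some elements of $\Ell(X)$ are hyperbolic in
the trees of $\Delta$. Let $\mathcal E$ be the non-empty set of edge orbits crossed by the axes
of such elements. They all have length zero in $X$.

Take $W_k\in\Delta$ with $\lambda(W_k)\to L$. Set to zero the lengths of $W_k$ outside
$\mathcal E$, rescale to volume one, and pass to a subsequential limit $W\in\overline\Delta$.
If $g\in\Ell(X)$, then $\phi g\in\Ell(X)$, so the first operation changes the length of neither
$g$ nor $\phi g$. Hence $\ell_W(\phi g)\leq L\ell_W(g)$. For the finitely many
$g\in\T_\Delta\setminus\Ell(X)$ we have $\ell_X(\phi g)<L\ell_X(g)$. By \eqref{lin},
$(1-t)X+tW\in Q_\Delta$ for small $t>0$. Some edge of $\mathcal E$ has positive length at this
point. This is impossible, since that length vanishes at the relative interior point $X$.
\end{proof}

\subsection{Levels below $\lambda(\phi)$}
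We reduce to the previous case by changing the deformation space. The tree in the next lemma is
a standard refinement in the sense of \cite{GLjsj}.

\begin{lem}\label{join}
For $X,Y\in\Ob$ there are $Z\in\Ob$ and $C>0$ with
$C^{-1}(\ell_X+\ell_Y)\leq\ell_Z\leq C(\ell_X+\ell_Y)$.
\end{lem}
\begin{proof}
We may work in one component, with group $G$, and give all edges length one. For each edge $e$
of $X$ choose a vertex $y_e$ of $Y$, equivariantly. In $X\times Y$, take the union of the copies
$\{v\}\times Y$, for $v$ a vertex of $X$, and of the \emph{horizontal} edges $e\times\{y_e\}$.
This is a $G$-tree with trivial edge stabilisers in which every $G_j$ fixes a point. Let $Z$ be
a minimal invariant subtree. It has finitely many edge orbits, because $G$ is generated by the
$G_j$ and finitely many other elements. The projections show that $\ell_X,\ell_Y\leq\ell_Z$.

An edge of $Y$ is the projection of at most one edge from each orbit in $Z$. So there is an
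integer $D$ such that two edges of $Z$ projecting onto the same edge of $Y$ have midpoints at
most $D$ apart. Consider an edge path without backtracking in $Z$ that contains $k$ horizontal
edges. All but at most $(2D+1)k$ of its edges are more than $D$ away from these $k$ edges,
measuring between midpoints. The projection of such a distant edge is crossed only once by the
projected path, because the projection is injective on each copy of $Y$. It therefore lies on
the geodesic between the projected endpoints. Applying this to long segments of axes gives
$\ell_Z\leq\ell_Y+(2D+1)\ell_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3) in general]
Suppose that the level set is not empty. Let $\mathcal S$ be the set of $X\in\Ob$ with
$\sup_{r\geq0}L^{-r}\Lambda(X,\phi^rX)<\infty$. It contains the level set. If
$X,Y\in\mathcal S$, then the tree $Z$ of Lemma~\ref{join} belongs to $\mathcal S$, and
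$\Ell(Z)=\Ell(X)\cap\Ell(Y)$. So by (F3) there is $X_0\in\mathcal S$ with
$\Ell(X_0)\subseteq\Ell(Y)$ for all $Y\in\mathcal S$.

Let $\Gamma'$ be the quotient graph of groups of $X_0$. As edge stabilisers are trivial, a
subgroup whose elements are all elliptic fixes a point. Hence $\overline{\O(\Gamma')}$ is the
subcomplex $\{Y\in\Ob:\Ell(X_0)\subseteq\Ell(Y)\}$, and it contains the level set. Since $\phi$
preserves $\Ell(X_0)$, it belongs to $\Aut(\Gamma')$. Its growth rate on $\O(\Gamma')$ is at
most $L$, because $X_0\in\mathcal S$. By Corollary~\ref{rate} for $\Gamma'$, the infimum of the
displacement over $\O(\Gamma')$ is at most $L$. The case of (3) already proved, applied to
$\Gamma'$, completes the proof.
\end{proof}

\section{Applications}

If $[\phi]$ is irreducible, then $\lambda_\phi=\infty$ on $\Ob\setminus\O$
\cite[Section~3.4]{FMII}. So Theorem~\ref{main}(2) gives the corollary of the introduction, in
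the following form.

\begin{cor}
If $[\phi]\in\Out(\Gamma)$ is irreducible, then
$\Min(\phi)=\{X\in\O:\lambda_\phi(X)=\lambda(\phi)\}$ is contractible.
\end{cor}

The level $L=1$ also has a direct meaning.

\begin{cor}
The fixed set of any $[\phi]\in\Out(F_n)$ in $\FS_n$ is empty or contractible.
\end{cor}
\begin{proof}
By Theorem~\ref{main}(3), it suffices to show that $\phi X\leq X$ implies $\phi X=X$.
Lemma~\ref{lip} below gives an equivariant $1$-Lipschitz map $X\to\phi X$, which we may take to
be linear on edges. It is onto, by minimality. The two trees have equal volumes and trivial edge
stabilisers, so the map can neither shorten an edge nor fold two edges. It is therefore an
isometry.
\end{proof}

\subsection{Finite groups of symmetries}

\begin{thm}\label{equiv}
Let $[\phi]\in\Out(F_n)$, with $n\geq2$, and let $J$ be a finite subgroup of its centraliser.
Then $J$ has contractible fixed set in each of the sets of Theorem~\ref{main}(1) and (2). In
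particular, for $L>\lambda(\phi)$, the volume-one level set
$\{X\in CV_n:\lambda_\phi(X)\leq L\}$ is a classifying space for proper actions of the
centraliser.
\end{thm}
\begin{proof}
Call a tree \emph{fixed} if $J$ fixes it. Let $\widetilde J$ be the preimage of $J$ in
$\Aut(F_n)$, which contains $F_n$ with finite index. The action of $F_n$ on a fixed tree extends
uniquely to $\widetilde J$, and collapse maps between fixed trees are
$\widetilde J$-equivariant. The fixed trees in a cone $\overline\Delta$ are cut out by linear
equations. We run the proof of Theorem~\ref{main} on fixed trees, making its choices as follows.

\emph{Folding and descent.} In Lemma~\ref{select} below, subdivide the cones of fixed pairs.
Replace each map $f_j$ by the map sending $x$ to the centre of the function
$y\mapsto\max_{\alpha\in\widetilde J}d(y,\alpha^{-1}f_j(\alpha x))$, a maximum of finitely many
distinct terms. This map is $\widetilde J$-equivariant, and it is $1$-Lipschitz by
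Lemma~\ref{centre}. The rest of the construction of $Z(X,Y,s)$ involves no choices, so
Theorem~\ref{fold} holds with $X$, $Y$ and $Z$ fixed. Since $\phi$ takes fixed trees to fixed
trees, Theorem~\ref{descent} then holds for fixed trees.

\emph{Stars.} Lemma~\ref{star} needs a fixed tree $W\in U_B$ for each fixed $B$. Finite
subgroups of $\Out(F_n)$ fix points of $CV_n$ \cite{Cul}, so there is a fixed $W_0\in\O$.
Replace each vertex of $B$ by a copy of $W_0$. The edges of $B$ can be reattached
$\widetilde J$-equivariantly, since their stabilisers in $\widetilde J$ are finite and so fix
points of $W_0$. Take for $W$ the minimal subtree of the result. In Theorem~\ref{local}, the
simplices $\Delta_i$ now contain fixed trees, so they are $J$-invariant. Replace $X_i$ by the
average of its $J$-orbit, which does not increase its displacement.

\emph{Cells.} In Section~\ref{end}, replace $Q$ and $Q_\Delta$ by their fixed sets, and use only
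$J$-invariant simplices in the posets. If $\Delta$ is invariant and $Q_\Delta\neq\emptyset$,
averaging gives a fixed point in $\operatorname{relint}Q_\Delta$. So the fixed polytope is
non-empty, and its relative interior lies in $\operatorname{relint}Q_\Delta$. The hypotheses of
Lemma~\ref{cells} therefore hold in each of its uses for (1) and (2).

The last assertion follows because $\Out(F_n)$ acts properly on $CV_n$.
\end{proof}

\section{Appendix: proof of Theorem~\ref{fold}}

We work one component at a time, so assume that $\Gamma$ is connected, with group $G$. We first
choose $1$-Lipschitz maps $X\to Y$ continuously and with bounded combinatorics. Then we turn
them into morphisms and apply Skora's deformation.

\subsection{Choosing maps}
The next two lemmas are versions of the usual argument for extending Lipschitz maps into trees.

\begin{lem}\label{centre}
Let $(y_i)$ be a non-empty family of points in a complete $\R$-tree, let $\rho_i\in\R$, and
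suppose that $F(y)=\sup_i(d(y,y_i)-\rho_i)$ is finite. Then $F(y)=d(y,z)+r$ for a unique point
$z$, the \emph{centre} of $F$, and a unique number $r$. The centres of two such functions satisfy
$d(z,z')\leq\sup|F-F'|$.
\end{lem}
\begin{proof}
Put $2r=\sup_{i,j}(d(y_i,y_j)-\rho_i-\rho_j)$, which is at most $2F(y)$. The closed balls of
radius $r+\rho_i\geq0$ about the $y_i$ meet pairwise. In a complete $\R$-tree they therefore
have a common point $z$, and then $F(y)\leq d(y,z)+r$. The four-point inequality says that
$$d(y,z)+d(y_i,y_j)\leq\max\{d(y,y_i)+d(z,y_j),\ d(y,y_j)+d(z,y_i)\}.$$
Subtracting $\rho_i+\rho_j$ and taking suprema gives $d(y,z)+2r\leq F(y)+r$. This proves the
formula, and $z$ is the unique minimum of $F$. Finally,
$2d(z,z')=(F-F')(z')+(F'-F)(z)$.
\end{proof}

\begin{lem}\label{lip}
For any trees $Y\leq X$ there is an equivariant $1$-Lipschitz map $X\to Y$.
\end{lem}
\begin{proof}
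If $G$ acts freely on $Y$, then $X,Y\in\O$ and Theorem~\ref{cand} applies. Otherwise some
$a\neq1$ fixes a vertex $y_0$ of $Y$, and it fixes no other point. For $x_0\in X$ and $g\in G$,
$$2d_Y(y_0,gy_0)=\ell_Y(agag^{-1})\leq\ell_X(agag^{-1})\leq2d_X(x_0,gx_0)+2d_X(x_0,ax_0).$$
So $F_x(y)=\sup_g(d_Y(y,gy_0)-d_X(x,gx_0))$ is finite. Send $x$ to the centre of $F_x$. This map
is equivariant, and it is $1$-Lipschitz because $|F_x-F_{x'}|\leq d_X(x,x')$.
\end{proof}

Let $\Delta,\Delta'$ be simplices of $K\cap\O$, with underlying simplicial trees $T,T'$. A tree
in $\overline\Delta$ is a quotient of $T$, and we denote a point of $T$ and its images by the
same letter. We do likewise for $T'$. These identifications are compatible on common faces,
since our trees have no non-trivial equivariant isometries. (The exception is the free action
of $\mathbb Z$ on a line, where there is only one simplex.) Put
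$$R_{\Delta,\Delta'}=\{(X,Y)\in\overline\Delta\times\overline{\Delta'}:Y\leq X\}.$$

\begin{lem}\label{select}
One can assign to every pair $Y\leq X$ in $K\cap\O$ an equivariant $1$-Lipschitz map $f$ from
the vertex set of $X$ to $Y$, so that the following hold on each
$R_{\Delta,\Delta'}\cap(\O\times\O)$.
\begin{enumerate}[(a)]
\item For each vertex $v$ of $T$ there is a finite subtree $T'_v\subseteq T'$, independent of
$(X,Y)$, whose image in $Y$ contains $f(v)$.
\item For all vertices $u,v$ of $T$, the distance $d_Y(f(u),f(v))$ is continuous in $(X,Y)$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{test}, the sets $R_{\Delta,\Delta'}$ are finitely many pointed polyhedral cones.
Any two of them meet in a common face. Subdivide their union barycentrically into simplicial
cones. For each ray of the subdivision choose a generator $(X_j,Y_j)$, which may lie at
infinity, and a map $f_j:X_j\to Y_j$ as in Lemma~\ref{lip}.

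Every pair is uniquely of the form $(X,Y)=\sum_jt_j(X_j,Y_j)$, where $t_j\geq0$ and the rays
with $t_j>0$ span a cone of the subdivision. The $t_j$ are continuous functions of the pair. If
$t_j>0$, then $\Delta_{X_j}\leq\Delta_X$ and $\Delta_{Y_j}\leq\Delta_Y$. On vertices we have
$d_X=\sum t_jd_{X_j}$ and $d_Y=\sum t_jd_{Y_j}$. For vertices $v$ of $X$ and $w$ of $Y$, put
$$\rho_v(w)=\sum_{t_j>0}t_j\,d_{Y_j}(f_j(v),w),\qquad
F_v(y)=\sup_w\big(d_Y(y,w)-\rho_v(w)\big).$$

Given $\Delta,\Delta'$, let $T'_v$ be a finite simplicial subtree containing a preimage of
$f_j(v)$ for each of the finitely many $j$ with $(X_j,Y_j)\in R_{\Delta,\Delta'}$. If $\bar w$
is the projection to $T'_v$ of a vertex $w$ of $T'$, then
$\rho_v(w)=\rho_v(\bar w)+d_Y(\bar w,w)$. So the supremum defining $F_v$ is a maximum over the
vertices of $T'_v$. By Lemma~\ref{centre} we can write
$$F_v(y)=d_Y(y,f(v))+r_v.$$
This defines an equivariant map $f$, without reference to $\Delta,\Delta'$. It is $1$-Lipschitz
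because $|\rho_u-\rho_v|\leq\sum t_jd_{X_j}(u,v)=d_X(u,v)$. Projecting $y$ to the image of
$T'_v$ does not increase $F_v(y)$, which proves (a).

For (b), let $w$ and $w'$ range over the vertices of $T'_u$ and $T'_v$ respectively, and put
$$\Phi(u,v)=\max_{w,w'}\big(d_Y(w,w')-\rho_u(w)-\rho_v(w')\big).$$
This is continuous in $(X,Y)$. Maximising first over $w$ and then over $w'$ gives
$\Phi(u,v)=d_Y(f(u),f(v))+r_u+r_v$. Hence
$d_Y(f(u),f(v))=\Phi(u,v)-\frac12\Phi(u,u)-\frac12\Phi(v,v)$.
\end{proof}

\subsection{Definition of $Z$}
Let $Y\leq X$ in $K\cap\O$, and let $f$ be given by Lemma~\ref{select}. For each edge $e=[u,v]$
of $X$, attach to $Y$, at the midpoint of $[f(u),f(v)]$, a new segment of length
$$\tfrac12\big(d_X(u,v)-d_Y(f(u),f(v))\big)\geq0.$$
Call it the \emph{hair} of $e$. The result is a simplicial $G$-tree $Y^+$ with finitely many
edge orbits, trivial edge stabilisers, and minimal subtree $Y$. Send the midpoint of $e$ to the
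tip of its hair, and extend $f$ isometrically over both halves of $e$. This gives a surjective
equivariant morphism $f:X\to Y^+$. Let
$$X\xrightarrow{\ q\ }X_s\xrightarrow{\ h\ }Y^+$$
be the factorisation of Theorem~\ref{skora}.

The tree $X_s$ is simplicial. We recall the argument of \cite[Proposition~3.6]{GL}, to show that
it does not need $G$ to be finitely generated. Subdivide so that $f$ maps edges onto edges. Then
subdivide $Y^+$ again at the points at distance exactly $s$ from an old vertex, of which there
are finitely many in each edge, and subdivide $X$ accordingly. Let $x,x'$ move in the interiors
of two distinct edges, with $f(x)=f(x')$. The maximum of $d(f(\cdot),f(x))$ on $[x,x']$ varies
continuously and is attained at an old vertex, so it never equals $s$. Thus $q$ identifies
either the two edges entirely or none of their interior points, and $X_s$ is a quotient graph
of $X$.

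Because of the morphisms $q$ and $h$, the tree $X_s$ has trivial edge stabilisers and the same
elliptic subgroups as $X$ and $Y$. We define $Z=Z(X,Y,s)\in\O$ to be its minimal subtree.
Clearly $Y\leq Z\leq X$.

\subsection{Speed}
We prove \eqref{speed}, and we may assume that $g$ is hyperbolic. Here edges of $X$ are the
original, unsubdivided ones.

The map $f$ is isometric on half-edges. So a non-degenerate $s$-loop that meets a half-edge does
so in a segment of length at most $2s$ containing an end of that half-edge. Hence such loops
cover at most $4s$ of the length of any half-edge. Applying Theorem~\ref{skora}(2) to long
segments of the axis of $g$ gives $\ell_X(g)-\ell_Z(g)\leq8s\,c_{\Delta_X}(g)$. The upper bound
follows by (F2).

For the lower bound, assume $s>0$. The image of the axis of $g$ is a $g$-invariant subtree of
$Y^+$, so it contains the axis of $g$ in $Y$. Choose $x$ on the axis in $X$ with $f(x)$ on the
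axis in $Y$.

Suppose first that every subsegment $[z,z']$ of $[x,gx]$ with $f(z)=f(z')$ is an $s$-loop. Then
$h$ is injective, hence isometric, on the subtree $q([x,gx])$. So
$\ell_Z(g)\leq d(f(x),gf(x))=\ell_Y(g)$.

Otherwise there is such a subsegment on which $d(f(\cdot),f(z))$ has maximum $r>s$. In $[z,z']$,
consider a component of $\{d(f(\cdot),f(z))>r-s\}$ containing a maximum point. Its image lies in
one component of the complement of the closed $(r-s)$-ball about $f(z)$, and both of its ends
map to the single boundary point of that component. Its closure is thus an $s$-loop of length
at least $2s$. So $\ell_Z(g)\leq\ell_X(g)-2s$. This proves \eqref{speed}.

\subsection{Finiteness and continuity}
A similar finiteness statement is used in \cite{GL} to handle the weak topology. Fix
$\Delta,\Delta'$ and let $X\in\Delta$, $Y\in\Delta'$. By (F1), the simplex of $Z$ is determined
by its collapses with one edge orbit. So it suffices to show that only finitely many such
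collapses occur, up to scale.

Take an edge of $Z$ and a point $z$ in it that is not a vertex of the subdivided tree $X_s$. Fix
a vertex $v$ of $T$. The collapse onto the orbit of this edge, with edges of length one, has
length function
$$g\mapsto\lim_{k\to\infty}\tfrac1k\,\#\{a\in G:az\text{ separates }q(v)\text{ from }q(g^kv)\}.$$
Let $E_z$ be the set of edges $[u,u']$ of $T$ such that $z$ separates $q(u)$ from $q(u')$. The
point $az$ separates $q(v)$ from $q(g^kv)$ if and only if $[v,g^kv]$ contains an odd number of
edges of $aE_z$. So the collapse is determined by the $G$-orbit of the set $E_z$.

Every $e\in E_z$ satisfies $h(z)\in f(e)$. If $h(z)$ lies in a hair, then $E_z$ has at most one
element, which leaves finitely many possible orbits. Otherwise $h(z)$ is interior to an edge
$e'$ of $T'$. After translating $z$, we may assume that $e'$ belongs to a fixed finite set. Let
$e_i=[u_i,v_i]$ represent the edge orbits of $T$, and let $T'_i$ be the finite subtree spanned
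by $T'_{u_i}$ and $T'_{v_i}$. If $ae_i\in E_z$, then $e'\subseteq aT'_i$ by
Lemma~\ref{select}(a). Since edge stabilisers are trivial, this holds for only finitely many
$a\in G$. So $E_z$ lies in a finite set of edges that does not depend on $(X,Y,s)$. Therefore
all the trees $Z(X,Y,s)$ lie in one finite complex $K'\supseteq K$.

It remains to prove continuity. Let $(X,Y)$ vary in $R_{\Delta,\Delta'}\cap(\O\times\O)$, and
parametrise edges linearly. For $x,x'\in T$, the distance $d_X(x,x')$ is continuous in $(X,Y)$.
The distance $d_{Y^+}(f(x),f(x'))$ is a continuous function of the lengths of the edges
containing $x$ and $x'$ and of the mutual distances between the images of their endpoints. So it
is continuous too, by Lemma~\ref{select}(b). This remains true when an edge degenerates, as its
hair degenerates with it. Thus $f$ varies continuously in the equivariant Gromov--Hausdorff
topology. By Theorem~\ref{skora}(3), every $\ell_Z(g)$ is continuous in $(X,Y,s)$, and by (F1)
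so is $Z\in K'$. Finitely many closed sets of this form cover the domain of $Z$. This completes
the proof of Theorem~\ref{fold}.\qed

\end{document}
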